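\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\1{\mathbf 1}
\def\Ex{\mathfrak E}
\def\sD{\mathcal D}
\def\sE{\mathcal E}
\def\sJ{\mathcal J}
\def\sR{\mathcal R}
\def\sS{\mathcal S}
\def\bD{\overline D}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Korn inequalities on Sobolev extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether the Sobolev extension property implies Korn's inequality. For the classical inequality it does not: in every dimension $n\geq2$ we construct a bounded domain that is a $W^{k,p}$-extension domain for all $k\geq1$ and $1\leq p\leq\infty$, and on which Korn's inequality fails for every $p$. This answers a question of Dur\'an and Muschietti. For the fractional inequality it does: we prove the fractional Korn inequality, for $0<s<1$ and $1\leq p<\infty$, on every bounded Ahlfors regular set, and hence on every bounded $W^{s,p}$-extension domain.
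\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

On a bounded Lipschitz domain $D\subset\R^n$, and more generally on a John domain \cite{ADM}, the strain $e(u):=\frac12(\nabla u+\nabla u^T)$ of a vector field controls its whole gradient. For $1<p<\infty$, Korn's inequality states that
\begin{equation}\label{e:korn}
\|\nabla u\|_{L^p(D)}\leq C\big(\|e(u)\|_{L^p(D)}+\|u\|_{L^p(D)}\big)\quad\hbox{for }u\in W^{1,p}(D;\R^n).
\end{equation}
It fails on domains with outward cusps \cite{We}, which are also the standard examples of domains from which Sobolev functions cannot be extended.

The purpose of this paper is to decide whether the extension property is enough for Korn's inequality, in both its classical and its fractional form. Here $D$ is called a $W^{k,p}$-extension domain if there is a bounded extension operator from $W^{k,p}(D)$ to $W^{k,p}(\R^n)$, and likewise for the fractional spaces $W^{s,p}$.

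In 1981, Nitsche \cite{Ni} proved \eqref{e:korn} on Lipschitz domains by modifying a Sobolev extension operator so that it controls the strain. Dur\'an and Muschietti \cite{DM} raised the question whether \eqref{e:korn} holds on every extension domain. They proved that it holds on the $(\varepsilon,\delta)$-domains of Jones \cite{Jo}, which gives a positive answer for finitely connected planar domains. Jiang and Kauranen \cite{JK} later showed that, under a separation condition, Korn's inequality characterizes John domains. For one fixed $p>2$, a simply connected planar $W^{1,p}$-extension domain may have arbitrarily narrow necks, and \cite{JK} then rules out Korn's inequality. The substance of the question is therefore the case $p=2$, or that of domains admitting extension for all exponents. To our knowledge it has remained open.

The fractional Korn inequality comes from peridynamics. It compares the Gagliardo energy of $u$ with the smaller energy
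\[
\int_{D\times D}\Big|(u(x)-u(y))\cdot\frac{x-y}{|x-y|}\Big|^p\frac{dx\,dy}{|x-y|^{n+sp}},\qquad 0<s<1.
\]
It was proved by Mengesha \cite{Me} for compactly supported fields in a half-space, by Scott and Mengesha \cite{SM} in $\R^n$, and in \cite{HMMS} on bounded domains with small Lipschitz constant. The most general results known to us are for uniform domains. They are due to Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO}, who also treat truncated seminorms on John domains, and to Harutyunyan \cite{Ha}. See also \cite{MS}. Fractional extension domains form a much larger class: by a theorem of Zhou \cite{Zh}, the bounded ones are exactly the domains with the following property.

\begin{definition}\label{D:1.1}
A bounded Borel set $D\subset\R^n$ of positive diameter is \emph{Ahlfors regular} if for some $c_D>0$,
\begin{equation}\label{e:ahl}
|D\cap B(x,r)|\geq c_D\,r^n\quad\hbox{whenever }x\in D\hbox{ and }0<r\leq\diam(D).
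\end{equation}
\end{definition}

Our main results are Theorems \ref{T:frac} and \ref{T:main}. The first gives the fractional Korn inequality on every Ahlfors regular set, including the endpoint $p=1$ and kernels of mixed order. The set need not be open or connected. The second gives a negative answer to the question of Dur\'an and Muschietti in every dimension $n\geq2$. Our domain admits extension for all orders and all exponents, yet on it the $L^\infty$ norm of the strain does not even control the $L^1$ distance to the infinitesimal rigid motions.

Both proofs rest on an idea that Cao and Chen \cite{CC} used to obtain heat kernel estimates for reflected jump processes. On an Ahlfors regular set, an exterior Whitney ball need not have a reflected ball inside the set. They attach to it instead a weight on the set, of mass comparable to the volume of the ball, in such a way that the sum of all the weights is bounded. Jensen's inequality then converts local estimates into global ones. An earlier device of this kind, with sets in place of weights, is due to Shvartsman \cite{Sh}; see also \cite{HKT}.

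Each of our two problems needs a further ingredient. In the fractional problem, weighted averages do not respect rotations. We use the weights of \cite{CC} to build signed measures with prescribed barycenters. An algebraic identity then expresses the nonlocal strain of the extension through that of the original field.

In the classical problem, the domain is assembled from rigid blocks joined by hinges, and every hinge consists of many small copies of the whole assembly. As the copies act in parallel, the oscillation of a scalar function can be charged to a weight that is halved at each generation. These weights have a bounded sum although their supports overlap without bound, and this yields the extension property. A displacement, on the other hand, can be distributed over small rotations of all the hinges, so that its strain is halved at each generation. The use of hierarchical mechanisms to produce soft elastic modes is familiar from the theory of composites \cite{MC}.

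Section \ref{S:2} contains the notation and the precise statements. Section \ref{S:3} defines the extension operator on Ahlfors regular sets, and Section \ref{S:4} bounds its strain energy. Theorem \ref{T:frac} is deduced in Section \ref{S:5}. Theorem \ref{T:main} is proved in Section \ref{S:6}, which can be read directly after Section \ref{S:2}.

\section{Setting and main theorems}\label{S:2}

We always take $n\geq2$. The mean of $u$ over a set $A$ is written $u_A$, and $\nabla^lu$ is the collection of its derivatives of order $l$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ depends only on the parameters allowed in the statement being proved. The space of infinitesimal rigid motions is
\[
\sR:=\{x\mapsto Ax+b:\ A^T=-A,\ b\in\R^n\}.
\]

\subsection{Nonlocal energies}

Let $1\leq p<\infty$. Let $\phi:(0,\infty)\to(0,\infty)$ be increasing, and suppose that for some $c_\phi\geq1$ and $0<\beta_1\leq\beta_2<p$,
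\begin{equation}\label{e:phi}
c_\phi^{-1}(R/r)^{\beta_1}\leq\phi(R)/\phi(r)\leq c_\phi(R/r)^{\beta_2}\quad\hbox{for }0<r\leq R.
\end{equation}
The fractional case is $\phi(r)=r^{sp}$. Put $J(h):=|h|^{-n}\phi(|h|)^{-1}$. By \eqref{e:phi},
\begin{equation}\label{e:tail}
\int_{|h|\geq r}J(h)\,dh\lesssim\frac1{\phi(r)}\quad\hbox{and}\quad\int_{|h|<r}|h|^pJ(h)\,dh\lesssim\frac{r^p}{\phi(r)}.
\end{equation}
For a Borel vector field $u$, define
\[
\Psi_u(x,y):=(u(x)-u(y))\cdot(x-y),\qquad\sD u(x,y):=\Psi_u(x,y)/|x-y|,
\]
with $\sD u(x,x):=0$. The full energy and the strain energy of $u$ on a set $A$ are
\begin{align*}
\sE_A(u)&:=\int_{A\times A}|u(x)-u(y)|^pJ(x-y)\,dx\,dy,\\
\sS_A(u)&:=\int_{A\times A}|\sD u(x,y)|^pJ(x-y)\,dx\,dy.
\end{align*}
Adding an element of $\sR$ to $u$ does not change $\Psi_u$.

\subsection{Main results}

\begin{theorem}\label{T:frac}
Suppose that $D\subset\R^n$ is a bounded Ahlfors regular set, $1\leq p<\infty$, and \eqref{e:phi} holds. For every $u\in L^p(D;\R^n)$ there is $\rho\in\sR$ such that
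\begin{equation}\label{e:K1}
\sE_D(u-\rho)+\frac{\|u-\rho\|_{L^p(D)}^p}{\phi(\diam(D))}\leq C\,\sS_D(u).
\end{equation}
Moreover,
\begin{equation}\label{e:K2}
\sE_D(u)\leq C\Big(\sS_D(u)+\frac{\|u\|_{L^p(D)}^p}{\phi(\diam(D))}\Big).
\end{equation}
The constant $C$ depends only on $n$, $p$, $c_D$ and the constants in \eqref{e:phi}.
\end{theorem}

\begin{theorem}\label{T:main}
For every $n\geq2$ there is a bounded domain $D\subset\R^n$ with the following properties.
\begin{enumerate}[\rm (a)]
\item For each $k\geq1$ there is a linear extension operator that is bounded from $W^{l,p}(D)$ to $W^{l,p}(\R^n)$ for all integers $0\leq l\leq k$ and all $1\leq p\leq\infty$.
\item There are smooth fields $u_N\in W^{1,\infty}(D;\R^n)$ such that, as $N\to\infty$,
\[
\frac{\|e(u_N)\|_{L^p(D)}+\|u_N\|_{L^p(D)}}{\|\nabla u_N\|_{L^p(D)}}\to0\quad\hbox{for every }1\leq p\leq\infty,
\]
and
\[
\frac{\|e(u_N)\|_{L^\infty(D)}}{\inf_{\rho\in\sR}\|u_N-\rho\|_{L^1(D)}}\to0.
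\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm (i)]
\item A bounded domain that is a $W^{s,p}$-extension domain for some $0<s<1$ and $1\leq p<\infty$ satisfies \eqref{e:ahl} by \cite{Zh}. Thus Theorem \ref{T:frac} covers all bounded fractional extension domains. It also covers all John domains.
\item A bounded $W^{1,p}$-extension domain with $1\leq p<\infty$ satisfies \eqref{e:ahl} by \cite{HKT}. So the domain of Theorem \ref{T:main} satisfies Korn's inequality of every order $0<s<1$, but not of order $1$.
\item In the plane our domain is infinitely connected. By \cite{Jo,DM} this is unavoidable.
\end{enumerate}
\end{remark}

\section{An extension operator reproducing affine maps}\label{S:3}

In Sections \ref{S:3}--\ref{S:5} the hypotheses of Theorem \ref{T:frac} are in force. After rescaling $D$ and $\phi$, we may assume that $\diam(D)=1$ and $\phi(1)=1$. By \eqref{e:ahl}, $D$ has positive lower density at every point of $\bD$, so $|\bD\setminus D|=0$. We write $d(x):=\dist(x,D)$.

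Let $\{Q_i\}$ be a Whitney decomposition of $\R^n\setminus\bD$; see \cite[Chapter VI, \S1]{St}. These closed cubes have disjoint interiors, and $\ell_i:=\diam(Q_i)$ satisfies $\ell_i\leq\dist(Q_i,D)\leq4\ell_i$. The cubes $Q_i^*:=\frac98Q_i$ have bounded overlap, and $\frac{15}{16}\ell_i\leq d\leq6\ell_i$ on $Q_i^*$. There are smooth functions $\psi_i\geq0$, supported in $Q_i^*$, with $|\nabla\psi_i|\lesssim1/\ell_i$ and $\sum_i\psi_i=1$ outside $\bD$. Put $I:=\{i:\ell_i\leq3\}$. Every $Q_i^*$ that meets $\{d<2\}$ has $i\in I$. For $i\in I$, choose $y_i\in D$ with $\dist(y_i,Q_i)\leq5\ell_i$.

The next statement is the Euclidean form of \cite[Proposition 3.3]{CC}. We recall its proof.

\begin{proposition}\label{P:3.1}
There are $\varepsilon=\varepsilon(n,c_D)>0$ and functions $f_i$, $i\in I$, such that almost everywhere
\[
0\leq f_i\leq\1_{D\cap B(y_i,\ell_i)}\quad\hbox{and}\quad\sum_{i\in I}f_i\leq1,
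\]
and $\int f_i=\varepsilon|Q_i|$ for every $i\in I$.
\end{proposition}

\begin{proof}
By \eqref{e:ahl} we can choose $\varepsilon$ so that $\varepsilon|B(y_i,8\ell_i)|\leq|D\cap B(y_i,\ell_i)|$ for all $i\in I$. First consider a finite subset of $I$, and treat its elements in order of increasing $\ell_i$. If $\ell_j\leq\ell_i$ and $B(y_j,\ell_j)$ meets $B(y_i,\ell_i)$, then $Q_j\subset B(y_i,8\ell_i)$. This includes $j=i$. As the cubes have disjoint interiors, the function
\[
\1_{D\cap B(y_i,\ell_i)}\Big(1-\sum_{j\text{ before }i}f_j\Big)
\]
has integral at least $\varepsilon|Q_i|$. Let $f_i$ be its multiple with integral $\varepsilon|Q_i|$. Now exhaust $I$ by finite sets and take weak limits in $L^2(D)$ along a diagonal subsequence. All three properties pass to the limit.
\end{proof}

\begin{lemma}\label{L:3.2}
Suppose that $0\leq f\leq\1_{B(y,\ell)}$ and $\int f\geq c\,\ell^n$. There is a kernel $K(x,z)$, affine in $x$, such that $\int K(x,z)\,dz=1$, $\int zK(x,z)\,dz=x$, and
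\[
|K(x,z)|+\ell\,|\nabla_xK(x,z)|\leq C(n,c)\,\ell^{-n}f(z)\quad\hbox{for }|x-y|\leq7\ell.
\]
\end{lemma}

\begin{proof}
Let $m:=\int f$, and let $b$ and $\Gamma$ be the mean and the covariance matrix of the density $f/m$. For a small $\eta=\eta(n,c)$, every slab of width $2\eta\ell$ meets $B(y,\ell)$ in measure at most $m/2$. So all eigenvalues of $\Gamma$ are at least $\eta^2\ell^2/2$. Take
\[
K(x,z):=m^{-1}f(z)\big(1+\Gamma^{-1}(x-b)\cdot(z-b)\big).\qedhere
\]
\end{proof}

Let $K_i$ be the kernel associated with $f_i$, and put $k(x,z):=\sum_{i\in I}\psi_i(x)K_i(x,z)$.

\begin{definition}\label{D:3.3}
Let $\mu_x:=\delta_x$ if $x\in D$, and $\mu_x(dz):=k(x,z)\,dz$ if $0<d(x)<2$. For $u\in L^p(D;\R^n)$, define almost everywhere on $\{d<2\}$
\[
\Ex u(x):=\int_Du\,d\mu_x.
\]
\end{definition}

The signed measure $\mu_x$ has total mass $1$ and first moment $x$. The field $\Ex u$ equals $u$ on $D$ and is smooth on $\{0<d<2\}$. To estimate it, put
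\[
F(x,z):=\sum_{i\in I}\1_{Q_i^*}(x)\frac{f_i(z)}{|Q_i|},
\]
and let $\nu_x:=\delta_x$ if $x\in D$, and $\nu_x(dz):=F(x,z)\,dz$ if $0<d(x)<2$.

\begin{lemma}\label{L:3.4}
Let $x_0\in\bD$, $0<r\leq2$, $B:=B(x_0,r)$ and $B':=D\cap B(x_0,10r)$.
\begin{enumerate}[\rm (a)]
\item $\nu_x(D)\lesssim1$, and $\nu_x$ is carried by $\{z\in D:|z-x|\leq9d(x)\}$.
\item If $0<d(x)<2$, then $|k(x,z)|+d(x)|\nabla_xk(x,z)|\lesssim F(x,z)\lesssim d(x)^{-n}$.
\item $\int_B\big(\int g\,d\nu_x\big)dx\lesssim\int_{B'}g$ for every Borel function $g\geq0$.
\item $\|\Ex u\|_{L^p(B)}\lesssim\|u\|_{L^p(B')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in Q_i^*$ and $f_i(z)>0$, then $|x-y_i|\leq7\ell_i$ and $|x-z|\leq8\ell_i\leq9d(x)$. Parts (a) and (b) follow from this, Lemma \ref{L:3.2} and the bounded overlap of the cubes $Q_i^*$. For $x\in B$ the measure $\nu_x$ is carried by $B'$, and
\[
\int F(x,z)\,dx=(9/8)^n\sum_{i\in I}f_i(z)\leq(9/8)^n.
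\]
This gives (c). Finally, $|\Ex u(x)|^p\lesssim\int|u|^p\,d\nu_x$ by (a), (b) and Jensen's inequality, so (d) follows from (c).
\end{proof}

\section{Strain energy estimates}\label{S:4}

This section is devoted to the following scale-invariant local bound.

\begin{proposition}\label{P:4.1}
With $B$ and $B'$ as in Lemma \ref{L:3.4}, we have $\sS_B(\Ex u)\lesssim\sS_{B'}(u)$ for every $u\in L^p(D;\R^n)$.
\end{proposition}

As in \cite{CC}, exterior pairs of points near the diagonal are treated separately from the rest. Both estimates use the next identity. It is a linearized form of the classical formula that recovers inner products from squared distances \cite{YH}.

\begin{lemma}\label{L:4.2}
Let $\sigma,\tau$ be finite signed measures with bounded support and total mass zero, and let $u$ be integrable with respect to both. Then
\[
\int u\,d\sigma\cdot\int z\,d\tau+\int u\,d\tau\cdot\int z\,d\sigma=-\iint\Psi_u(z,w)\,\sigma(dz)\,\tau(dw).
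\]
\end{lemma}

\begin{proof}
Write $\Psi_u(z,w)=u(z)\cdot z+u(w)\cdot w-u(z)\cdot w-u(w)\cdot z$. The first two terms integrate to zero.
\end{proof}

Define $A(x):=\iint|\sD u|^p\,d\nu_x\,d\nu_x$, which vanishes for $x\in D$. If $x\in B\setminus\bD$ and $F(x,z)F(x,w)>0$, then $z,w\in B'$ and $|z-w|\leq18d(x)$. Hence $F(x,w)/\phi(d(x))\lesssim J(z-w)$ by Lemma \ref{L:3.4}(b) and \eqref{e:phi}. Lemma \ref{L:3.4}(c) now gives
\begin{equation}\label{e:A}
\int_{B\setminus\bD}\frac{A(x)}{\phi(d(x))}\,dx
\lesssim\int_B\int\!\!\int_{B'}|\sD u(z,w)|^pJ(z-w)\,dw\,\nu_x(dz)\,dx\lesssim\sS_{B'}(u).
\end{equation}

\subsection{Pairs near the diagonal}
Let
\[
\mathcal O:=\big\{(x,y)\in B\times B:\ |x-y|<\tfrac12\max\{d(x),d(y)\}\big\}.
\]

\begin{lemma}\label{L:4.3}
$\int_{\mathcal O}|\sD\Ex u(x,y)|^pJ(x-y)\,dx\,dy\lesssim\sS_{B'}(u)$.
\end{lemma}

\begin{proof}
Let $x\in B\setminus\bD$ and $|\xi|=1$. The measure $\sigma(dz):=\xi\cdot\nabla_xk(x,z)\,dz$ has mass zero and first moment $\xi$, and $\int u\,d\sigma=\partial_\xi\Ex u(x)$. By Lemma \ref{L:4.2},
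\[
\xi\cdot e(\Ex u)(x)\xi=-\tfrac12\iint\Psi_u\,d\sigma\,d\sigma.
\]
Here $|\sigma|\lesssim d(x)^{-1}\nu_x$ and $|\Psi_u|\leq18d(x)|\sD u|$. By Jensen's inequality,
\begin{equation}\label{e:strain}
|e(\Ex u)(x)|^p\lesssim d(x)^{-p}A(x).
\end{equation}
By symmetry it suffices to consider the pairs $(x,x+h)\in\mathcal O$ with $|h|<d(x)/2$. The segment joining such a pair lies in $B\setminus\bD$, we have $d>|h|$ along it, and
\[
|\sD\Ex u(x,x+h)|^p\leq|h|^p\int_0^1|e(\Ex u)(x+th)|^p\,dt.
\]
After the substitution $x'=x+th$, these pairs contribute at most
\[
\int_{B\setminus\bD}|e(\Ex u)(x')|^p\int_{|h|<d(x')}|h|^pJ(h)\,dh\,dx'.
\]
The lemma follows from \eqref{e:tail}, \eqref{e:strain} and \eqref{e:A}.
\end{proof}

\subsection{The remaining pairs}
These include all pairs with at least one point in $D$.

\begin{lemma}\label{L:4.4}
$\int_{(B\times B)\setminus\mathcal O}|\sD\Ex u(x,y)|^pJ(x-y)\,dx\,dy\lesssim\sS_{B'}(u)$.
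\end{lemma}

\begin{proof}
Lemma \ref{L:4.2} with $\sigma=\tau=\mu_x-\mu_y$ gives
\[
\Psi_{\Ex u}(x,y)=-\tfrac12\iint\Psi_u\,d(\mu_x-\mu_y)\,d(\mu_x-\mu_y).
\]
If $(x,y)\notin\mathcal O$, then $\nu_x+\nu_y$ is carried by a set of diameter at most $37|x-y|$. For $z,w$ in this set, $|\Psi_u(z,w)|\leq37|x-y|\,|\sD u(z,w)|$ and $J(x-y)\lesssim J(z-w)$. By Jensen's inequality,
\begin{align*}
|\sD\Ex u(x,y)|^pJ(x-y)&\lesssim\big(A(x)+A(y)\big)J(x-y)\\
&\quad+\iint|\sD u(z,w)|^pJ(z-w)\,\nu_x(dz)\,\nu_y(dw).
\end{align*}
Integrate the term containing $A(x)$ first over $\{y:|x-y|\geq d(x)/2\}$, and use \eqref{e:tail} and \eqref{e:A}. The term containing $A(y)$ is symmetric. For the last term, apply Lemma \ref{L:3.4}(c) in $x$ and then in $y$.
\end{proof}

Lemmas \ref{L:4.3} and \ref{L:4.4} together prove Proposition \ref{P:4.1}.

\section{The fractional Korn inequality}\label{S:5}

We now transfer the inequality from $\R^n$ to $D$. For $1<p<\infty$ and $\phi(r)=r^{sp}$, the following lemma is due to Scott and Mengesha \cite{SM}. We give a proof that covers our range of parameters.

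\begin{lemma}\label{L:5.1}
$\sE_{\R^n}(v)\lesssim\sS_{\R^n}(v)$ for every $v\in L^p(\R^n;\R^n)$.
\end{lemma}

\begin{proof}
Write $\Delta_hv(x):=v(x+h)-v(x)$ and $\Delta_h^2v(x):=v(x+h)-2v(x)+v(x-h)$. The measure $\sigma:=\delta_{x+h}-2\delta_x+\delta_{x-h}$ has zero mass and zero first moment. For $|\xi|=1$ and a suitable $c_n$, the measure
\[
\tau(dw):=c_n|h|^{-n-2}\,\xi\cdot(w-x)\,\1_{B(x,|h|)}(w)\,dw
\]
has zero mass and first moment $\xi$. Lemma \ref{L:4.2} yields
\[
|\Delta_h^2v(x)|\lesssim\sum_{x'\in\{x,x\pm h\}}|h|^{-n}\int_{|g|<2|h|}|\sD v(x',x'+g)|\,dg.
\]
Since $\int_{|h|>|g|/2}|h|^{-n}J(h)\,dh\lesssim J(g)$, Jensen's inequality gives
\[
\int\|\Delta_h^2v\|_p^p\,J(h)\,dh\lesssim\sS_{\R^n}(v).
\]
We finish with Marchaud's argument. From $2\Delta_hv=\Delta_{2h}v-\Delta_h^2v(\cdot+h)$ and $v\in L^p$, we get $\|\Delta_hv\|_p\leq\sum_{j\geq0}2^{-j-1}\|\Delta^2_{2^jh}v\|_p$. Take norms in $L^p(J(h)dh)$. By \eqref{e:phi} and $\beta_2<p$,
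\[
\sE_{\R^n}(v)^{1/p}\lesssim\sum_{j\geq0}2^{-j(1-\beta_2/p)}\sS_{\R^n}(v)^{1/p}\lesssim\sS_{\R^n}(v)^{1/p}.\qedhere
\]
\end{proof}

Fix $x_0\in D$ for the rest of the section.

\begin{lemma}\label{L:5.2}
For every $u\in L^p(D;\R^n)$ there is $\rho\in\sR$ with $\|u-\rho\|^p_{L^p(D)}\lesssim\sS_D(u)$ and $|\nabla\rho|\lesssim\|u\|_{L^p(D)}$.
\end{lemma}

\begin{proof}
Let $K$ be given by Lemma \ref{L:3.2} for $f=\1_D$ and the ball $B(x_0,2)$. Write $\int K(x,z)u(z)\,dz=Mx+b$, so that $|M|\lesssim\|u\|_{L^p(D)}$. Let $M_s$ be the symmetric part of $M$. For $|\xi|=1$, the measure $\tau(dz):=\xi\cdot\nabla_xK(x,z)\,dz$ does not depend on $x$. It has bounded density, zero mass and first moment $\xi$. Lemma \ref{L:4.2} with $\sigma=\tau$ gives $|M_s|\lesssim\|\Psi_u\|_{L^1(D\times D)}$. For $x\in D$, the same lemma with $\sigma:=\delta_x-K(x,z)\,dz$, whose first moment is zero, gives
\[
|u(x)-Mx-b|\lesssim\int_D|\Psi_u(x,w)|\,dw+\|\Psi_u\|_{L^1(D\times D)}.
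\]
Put $\rho(x):=Mx+b-M_s(x-x_0)$. Then $\|u-\rho\|^p_{L^p(D)}\lesssim\|\Psi_u\|^p_{L^p(D\times D)}\leq\sS_D(u)$, because $|x-y|\leq1$ and $J(x-y)\geq1$ on $D\times D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:frac}]
Take $\rho$ from Lemma \ref{L:5.2}, and put $w:=u-\rho$ and $B:=B(x_0,2)$. Let $\zeta$ be a $2$-Lipschitz function with values in $[0,1]$ that equals $1$ on $B(x_0,1)$ and $0$ outside $B(x_0,3/2)$. Then $v:=\zeta\,\Ex w$ equals $w$ on $D$. For $x,y\in B$,
\[
|\sD v(x,y)|\leq|\sD\Ex w(x,y)|+2|x-y|\,|\Ex w(y)|.
\]
If $x\notin B$, then $|\sD v(x,y)|\leq|v(y)|$, and this vanishes unless $|x-y|\geq\frac12$. By Lemma \ref{L:5.1}, \eqref{e:tail}, Proposition \ref{P:4.1} and Lemma \ref{L:3.4}(d),
\[
\sE_D(w)\leq\sE_{\R^n}(v)\lesssim\sS_B(\Ex w)+\|\Ex w\|^p_{L^p(B)}\lesssim\sS_D(w)+\|w\|_{L^p(D)}^p\lesssim\sS_D(u).
\]
This proves \eqref{e:K1}. Since $\sE_D(\rho)\lesssim|\nabla\rho|^p\lesssim\|u\|^p_{L^p(D)}$, we also obtain \eqref{e:K2}.
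\end{proof}

\section{An extension domain without Korn's inequality}\label{S:6}

We work in $\R^2$ until the last step of the proof. Put
\begin{gather*}
Q:=[0,1]^2,\qquad U:=(-1,2)^2,\qquad V:=(-2,3)^2,\\
P^-:=(-1,0)\times(-1,2),\qquad P^+:=(1,2)\times(-1,2),\qquad P:=P^-\cup P^+.
\end{gather*}
We call $P^\pm$ the plates. They will be joined by a structure inside $Q$. For $\rho\in\sR$ let $\|\rho\|:=\sup_U|\rho|$, and for $z=(x,y)$ let $z^\perp:=(-y,x)$.

\subsection{The basic pattern}

\begin{lemma}\label{L:6.1}
There are an open set $\Sigma$ with $P\subset\Sigma\subset P\cup Q$, a number $h\in(0,\frac12)$, and finitely many maps $T_j(z)=w_j+hz$, $j\in\sJ$, with the following properties.
\begin{enumerate}[label={\rm (G.\arabic*)}]
\item $\Sigma$ is the union of Lipschitz domains $B_0,\dots,B_M$, called blocks, whose closures are pairwise disjoint. Moreover $P^-\subset B_0$ and $P^+\subset B_M$.
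\item The squares $T_j(U)$ are pairwise disjoint subsets of $Q$, and $\Sigma\cap T_j(U)=T_j(P)$.
\item $\sJ$ is the disjoint union of sets $\sJ_1,\dots,\sJ_M$, each with at least $2/h$ elements. If $j\in\sJ_i$, then one of $T_j(P^\pm)$ lies in $B_{i-1}$ and the other lies in $B_i$.
\item For every $\rho\in\sR$ there are $\rho_0,\dots,\rho_M\in\sR$ with $\rho_0=0$, $\rho_M=\rho$ and
\[
|\rho_i-\rho_{i-1}|\leq\tfrac12h\|\rho\|\quad\hbox{on }T_j(U)\hbox{ for all }j\in\sJ_i,\ 1\leq i\leq M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\geq2$ be an integer, to be fixed at the end, and put
\[
a:=\frac1{2L+1},\qquad m:=21(2L+1),\qquad h:=\frac a{3m}=\frac{a^2}{63},\qquad M:=L^2.
\]
Divide $Q$ into the cells $C_{\mu,\nu}:=[\mu a,(\mu+1)a]\times[\nu a,(\nu+1)a]$, $0\leq\mu,\nu\leq2L$. Select all cells with $\mu$ odd, the cells $C_{\mu,0}$ with $\mu\equiv0\pmod4$, and the cells $C_{\mu,2L}$ with $\mu\equiv2\pmod4$. They form a serpentine path from $P^-$ to $P^+$, which runs alternately up and down $L$ columns.

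Call a cell a \emph{hinge} if both $\mu$ and $\nu$ are odd. Number the hinges $1,\dots,M$ along the path. The other cells of the path, together with $\overline{P^-}$ and $\overline{P^+}$, form $M+1$ connected pieces, numbered $0,\dots,M$ along the path. Of the pieces $i-1$ and $i$, one adjoins hinge $i$ from below and the other from above.

We place two interlocking combs in each hinge. In coordinates in which the hinge is $[0,a]^2$, the teeth are, for $0\leq q<m$,
\begin{align*}
&[3qh,(3q+2)h]\times[0,\tfrac23a]\quad\hbox{if $q$ is even},\\
&[3qh,(3q+2)h]\times[\tfrac13a,a]\quad\hbox{if $q$ is odd}.
\end{align*}
Attach the even teeth to the piece below and the odd teeth to the piece above. Let $B_i$ be the interior of the union of piece $i$ and its teeth, and let $\Sigma:=\bigcup_iB_i$. Each $B_i$ is bounded by a simple closed polygon, and different blocks are at distance at least $h$. This gives (G.1).

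In the same coordinates, let the squares $T_j(U)$, $j\in\sJ_i$, in hinge $i$ be
\[
\big((3q+1)h,(3q+4)h\big)\times\big(\tfrac13a+3q'h,\ \tfrac13a+3(q'+1)h\big),
\]
where $0\leq q\leq m-2$ and $0\leq q'<m/3$. The open left third of such a square lies in tooth $q$, the open right third lies in tooth $q+1$, and the rest misses $\Sigma$. Also
\[
h\,\#\sJ_i=\frac{h\,m(m-1)}3=\frac{21-a}9\geq2.
\]
This gives (G.2) and (G.3).

Let $z_i$ be the center of hinge $i$, and put $z_*:=(\frac12,\frac12)$ and $\zeta_i:=z_i-z_*$. The points $\zeta_i$ form a centered $L\times L$ grid of mesh $2a$. Hence
\[
\sum_i\zeta_i=0\quad\hbox{and}\quad\sum_i\zeta_i\otimes\zeta_i=\theta\,\mathrm{Id},\qquad\hbox{where }\theta:=\tfrac13L^2(L^2-1)a^2.
\]
Given $\rho(z)=b+\omega(z-z_*)^\perp$, set $\rho_0:=0$ and
\[
\omega_i:=\frac\omega M+\frac{b^\perp\cdot\zeta_i}\theta,\qquad\rho_i(z):=\rho_{i-1}(z)+\omega_i(z-z_i)^\perp.
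\]
Then $\sum_i\omega_i=\omega$ and $\sum_i\omega_i\zeta_i=b^\perp$, so $\rho_M=\rho$. Both $M$ and $\theta$ are bounded below by an absolute multiple of $a^{-2}$. Thus $|\omega_i|\leq C_*a^2\|\rho\|$ with an absolute constant $C_*$. On hinge $i$ we have $|z-z_i|\leq a$, and therefore
\[
|\rho_i-\rho_{i-1}|\leq C_*a^3\|\rho\|=63\,C_*a\,h\|\rho\|.
\]
Fix $L$ so large that $63\,C_*a\leq\frac12$. This gives (G.4).
\end{proof}

The pattern is now fixed. All constants below may depend on it, and on $k$ and $p$, but never on $N$. Define
\[
\Lambda_0:=P\cup\big([0,1]\times(0,1)\big),\qquad\Lambda_N:=\Sigma\cup\bigcup_{j\in\sJ}T_j(\Lambda_{N-1})\quad\hbox{for }N\geq1.
\]
By induction, $\Lambda_N$ is open and connected, and $P\subset\Lambda_N\subset P\cup Q$. By (G.2), $\Lambda_N\cap T_j(U)=T_j(\Lambda_{N-1})$.

\subsection{Weights with bounded sum}

Fix $N$. For a word $\alpha=j_1\dots j_q$ in $\sJ$ of length $|\alpha|=q\leq N$, put $T_\alpha:=T_{j_1}\circ\dots\circ T_{j_q}$, with $T_\emptyset$ the identity. Let $\alpha'$ denote $\alpha$ without its last letter. Set
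\[
\Sigma_\alpha:=T_\alpha(\Sigma)\ \hbox{ if }|\alpha|<N,\qquad\Sigma_\alpha:=T_\alpha(\Lambda_0)\ \hbox{ if }|\alpha|=N.
\]
Then $\Lambda_N=\bigcup_\alpha\Sigma_\alpha$, and $T_\alpha(P)\subset\Sigma_\alpha\cap\Sigma_{\alpha'}$ for $\alpha\neq\emptyset$.

By (G.2), the words $\alpha$ for which $T_\alpha(U)$ contains a given point are the prefixes of a single word. Suppose that $z\in\Sigma_\alpha\cap T_{\alpha j}(U)$. Then $z\in T_{\alpha j}(P)$, so $z\notin T_{\alpha j}(Q)$, and $z$ lies in the square of no longer word. In particular, each point belongs to at most two of the sets $\Sigma_\alpha$.

Define weights by
\[
g_0:=\1_{\Lambda_0},\qquad g_N:=\1_\Sigma+\tfrac12\sum_{j\in\sJ}g_{N-1}\circ T_j^{-1},\qquad g^\alpha:=g_{N-|\alpha|}\circ T_\alpha^{-1}.
\]
Thus $g^\alpha=\sum_\gamma2^{|\alpha|-|\gamma|}\1_{\Sigma_\gamma}$, the sum being over the words $\gamma$ that begin with $\alpha$. It follows that
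\begin{equation}\label{e:sum}
g_N\leq2\cdot\1_U\quad\hbox{and}\quad\sum_\alpha g^\alpha\leq2\sum_\gamma\1_{\Sigma_\gamma}\leq4\cdot\1_{\Lambda_N}.
\end{equation}
These weights will play the part that the functions $f_i$ played in Section \ref{S:3}.

\begin{lemma}\label{L:6.2}
For all $N\geq0$ and $u\in W^{1,1}(\Lambda_N)$,
\[
\int|u-u_{P^-}|\,g_N\lesssim\int|\nabla u|\,g_N.
\]
\end{lemma}

\begin{proof}
We first show by induction that, for a sufficiently large $C_0$,
\begin{equation}\label{e:jump}
|u_{P^+}-u_{P^-}|\leq C_0\int|\nabla u|\,g_N.
\end{equation}
For $N=0$ this follows from the Poincar\'e inequality on $\Lambda_0$. Let $N\geq1$, and write
\[
X:=\int_\Sigma|\nabla u|,\qquad X_j:=\int|\nabla u|\;g_{N-1}\circ T_j^{-1},
\]
so that $\int|\nabla u|\,g_N=X+\frac12\sum_jX_j$. By the Poincar\'e inequality on the blocks, the mean of $u$ over any of the sets $P^\pm$ and $T_j(P^\pm)$ differs by at most $CX$ from its mean over the block containing that set. The induction hypothesis for $u\circ T_j$ therefore gives
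\[
|u_{B_i}-u_{B_{i-1}}|\leq CX+C_0h^{-1}X_j\quad\hbox{for every }j\in\sJ_i.
\]
Average over $j\in\sJ_i$, use $h\,\#\sJ_i\geq2$, and sum over $i$. We obtain
\begin{equation}\label{e:chain}
|u_{P^-}-u_{B_0}|+\sum_{i=1}^M|u_{B_i}-u_{B_{i-1}}|+|u_{B_M}-u_{P^+}|\leq C_1X+\frac{C_0}2\sum_jX_j,
\end{equation}
where $C_1$ depends on neither $N$ nor $C_0$. Taking $C_0\geq C_1$ closes the induction.

By \eqref{e:chain} and the Poincar\'e inequality on the blocks,
\[
Y:=\int_\Sigma|u-u_{P^-}|\leq C_2\int|\nabla u|\,g_N\quad\hbox{for all }N\geq1.
\]
Choose $C_3\geq8C_2$ so that the lemma holds with constant $C_3$ for $N=0$, and assume that it does for $N-1$. By \eqref{e:sum}, $\int g_{N-1}\circ T_j^{-1}\leq18h^2=6|T_j(P^-)|$. Comparing $u$ with its mean over $T_j(P^-)$, we find
\[
\int|u-u_{P^-}|\;g_{N-1}\circ T_j^{-1}\leq C_3hX_j+6\int_{T_j(P^-)}|u-u_{P^-}|.
\]
The sets $T_j(P^-)$ are disjoint subsets of $\Sigma$. Hence
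\[
\int|u-u_{P^-}|\,g_N\leq4Y+\frac{C_3h}2\sum_jX_j\leq(4C_2+hC_3)\int|\nabla u|\,g_N.
\]
Since $h<\frac12$, we have $4C_2+hC_3\leq C_3$.
\end{proof}

\subsection{Uniform extension bounds}

We use Stein's theorem \cite[Chapter VI, Theorem 5]{St} in the following form. If $S$ is a finite union of bounded Lipschitz domains with disjoint closures, there is a linear extension operator $E_S$ that is bounded from $W^{l,p}(S)$ to $W^{l,p}(\R^2)$ for all $l\geq0$ and $1\leq p\leq\infty$.

We also use a consequence of the Poincar\'e inequality. Let $W$ be $U$ or $V$, and let $\chi\in C_c^\infty(W)$. Then
\begin{equation}\label{e:cut}
\|\nabla^l(\chi v)\|_{L^p(W)}\leq C(\chi,l,p)\|\nabla^lv\|_{L^p(W)}\quad\hbox{if }v\in W^{l,p}(W)\hbox{ vanishes on }P^-.
\end{equation}
The constant is unchanged when the whole configuration is translated and dilated.

\begin{proposition}\label{P:6.3}
For all $k\geq1$ and $N\geq0$ there is a linear operator $F_N$ that extends functions in $W^{l,p}(\Lambda_N)$ to functions in $W^{l,p}(V)$, with
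\[
\|\nabla^lF_Nu\|_{L^p(V)}\leq C\|\nabla^lu\|_{L^p(\Lambda_N)}\quad\hbox{for }0\leq l\leq k,\ 1\leq p\leq\infty.
\]
The constant $C$ does not depend on $N$.
\end{proposition}

\begin{proof}
We write the proof for $p<\infty$. For $p=\infty$, the weighted norms are replaced by $\|\nabla^lu\|_{L^\infty(\Lambda_N)}$ and the sums of integrals by maxima.

\emph{Step 1: local extensions.} Let $S:=\Sigma$ if $N\geq1$, and $S:=\Lambda_0$ if $N=0$. Let $\Pi$ be the orthogonal projection in $L^2(P^-)$ onto the polynomials of degree less than $k$. It extends boundedly to $L^1(P^-)$. Put
\[
Gu:=\Pi u+E_S\big((u-\Pi u)|_S\big).
\]
Then $Gu=u$ on $S$, the operator $G$ reproduces polynomials of degree less than $k$, and $\|Gu\|_{W^{l,p}(V)}\lesssim\|u\|_{W^{l,p}(S)}$.

Let $\pi$ be the polynomial of degree less than $l$ for which all derivatives of $u-\pi$ of order less than $l$ have mean zero on $P^-$. For $l=0$, take $\pi=0$. Applying Lemma \ref{L:6.2} $l$ times gives $\int|u-\pi|\,g_N\lesssim\int|\nabla^lu|\,g_N$. Since $\1_S\leq g_N\leq2\cdot\1_U$ and the components of $S$ are Lipschitz, Jensen's inequality yields
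\begin{align*}
\|\nabla^lGu\|_{L^p(V)}&\lesssim\|u-\pi\|_{W^{l,p}(S)}\\
&\lesssim\|\nabla^lu\|_{L^p(S)}+\|u-\pi\|_{L^1(S)}\lesssim\Big(\int|\nabla^lu|^pg_N\Big)^{1/p}.
\end{align*}
Apply this to $u\circ T_\alpha$ on $\Lambda_{N-|\alpha|}$ and scale back. We obtain functions $G_\alpha u$, linear in $u$, such that
\begin{equation}\label{e:local}
G_\alpha u=u\ \hbox{ on }\Sigma_\alpha\quad\hbox{and}\quad\int_{T_\alpha(V)}|\nabla^lG_\alpha u|^p\lesssim\int|\nabla^lu|^pg^\alpha.
\end{equation}

\emph{Step 2: gluing.} Fix $\chi\in C_c^\infty(U)$ with $\chi=1$ on $Q$. Define
\[
v_\alpha:=(\chi\circ T_\alpha^{-1})(G_\alpha u-G_{\alpha'}u),\qquad F_Nu:=G_\emptyset u+\sum_{1\leq|\alpha|\leq N}v_\alpha.
\]
The sum is finite, so $F_Nu\in W^{l,p}(V)$.

Let $z\in\Lambda_N$, and let $\alpha$ be the shortest word with $z\in\Sigma_\alpha$. If $\alpha\neq\emptyset$, then $z\notin T_\alpha(P)$, so $z\in T_\alpha(Q)$. Hence the cut-off functions of all nonempty prefixes of $\alpha$ equal $1$ at $z$. The corresponding terms, together with $G_\emptyset u$, telescope to $G_\alpha u(z)=u(z)$. The only other square that can contain $z$ is some $T_{\alpha j}(U)$. In that case $z\in T_{\alpha j}(P)$, where $v_{\alpha j}=0$. Thus $F_Nu=u$ on $\Lambda_N$.

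\emph{Step 3: the estimate.} Let $A_\emptyset:=V\setminus\bigcup_{|\alpha|=1}T_\alpha(U)$. For $\alpha\neq\emptyset$, let $A_\alpha$ be the set of points $z$ for which $\alpha$ is the longest word with $z\in T_\alpha(U)$. These sets partition $V$. Near $A_\emptyset$ we have $F_Nu=G_\emptyset u$. For $\alpha\neq\emptyset$, telescoping shows that $F_Nu=G_{\alpha'}u+v_\alpha$ in a neighborhood of $A_\alpha$. As $G_\alpha u-G_{\alpha'}u$ vanishes on $T_\alpha(P^-)$, \eqref{e:cut} gives
\[
\int_{A_\alpha}|\nabla^lF_Nu|^p\lesssim\int_{T_\alpha(U)}\big(|\nabla^lG_\alpha u|^p+|\nabla^lG_{\alpha'}u|^p\big).
\]
The squares $T_\alpha(U)$ with the same $\alpha'$ are disjoint subsets of $T_{\alpha'}(V)$. By \eqref{e:local} and \eqref{e:sum},
\[
\int_V|\nabla^lF_Nu|^p\lesssim\sum_\alpha\int_{T_\alpha(V)}|\nabla^lG_\alpha u|^p\lesssim\int|\nabla^lu|^p\sum_\alpha g^\alpha\leq4\int_{\Lambda_N}|\nabla^lu|^p.\qedhere
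\]
\end{proof}

\subsection{Fields with small strain}

\begin{proposition}\label{P:6.4}
For all $N\geq0$ and $\rho\in\sR$ there is a smooth field $v_N[\rho]\in W^{1,\infty}(\Lambda_N;\R^2)$ that equals $0$ on $P^-$ and $\rho$ on $P^+$, and satisfies
\[
|v_N[\rho]|\leq C\|\rho\|\quad\hbox{and}\quad|e(v_N[\rho])|\leq C2^{-N}\|\rho\|\quad\hbox{on }\Lambda_N.
\]
The constant $C$ does not depend on $N$.
\end{proposition}

\begin{proof}
Let $\kappa$ be a smooth function on $\R$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Put $v_0[\rho](x,y):=\kappa(x)\rho(x,y)$.

For $N\geq1$, take $\rho_0,\dots,\rho_M$ from (G.4). All norms on $\sR$ are equivalent, so (G.4) implies $\|\rho_i\|\leq C'\|\rho\|$, with $C'$ depending only on the pattern. Set $v_N[\rho]:=\rho_i$ on $B_i$. For $j\in\sJ$, let $\rho_j^\pm$ be the motion assigned to the block containing $T_j(P^\pm)$. Then
\[
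\widetilde\rho_j:=h^{-1}(\rho_j^+-\rho_j^-)\circ T_j
\]
belongs to $\sR$, and $\|\widetilde\rho_j\|\leq\frac12\|\rho\|$ by (G.3) and (G.4). Set
\[
v_N[\rho]:=\rho_j^-+h\,v_{N-1}[\widetilde\rho_j]\circ T_j^{-1}\quad\hbox{on }T_j(\Lambda_{N-1}).
\]
The open sets used in this definition overlap only in the sets $T_j(P^\pm)$, where the formulas agree. So $v_N[\rho]$ is smooth. Its strain is zero on $\Sigma$ and equals $e(v_{N-1}[\widetilde\rho_j])\circ T_j^{-1}$ on $T_j(\Lambda_{N-1})$. Both bounds follow by induction, for any $C\geq2C'$ that works for $N=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $n=2$. For $N\geq1$, put $t_N:=2^{-N-4}$ and $H_N(z):=(0,2^{-N})+t_Nz$. The squares $H_N(V)$ are pairwise disjoint. Define
\[
D_0:=(-1,0)\times(0,1),\qquad D_N:=H_N(\Lambda_{N^2}),\qquad D:=D_0\cup\bigcup_{N\geq1}D_N.
\]
Since $D_0\cap D_N=H_N(P^-)$, the set $D$ is a bounded domain.

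(a). Choose $\widetilde\chi\in C_c^\infty\big(U\cup((\frac12,3)\times(-2,3))\big)$ with $\widetilde\chi=1$ on $Q\cup\overline{P^+}$. Its support lies in $V$ and meets $\{x<0\}$ only in $P^-$. For a function $u$ on $D$, put
\[
E_0u:=E_{D_0}(u|_{D_0}),\qquad E_Nu:=\big(F_{N^2}(u\circ H_N)\big)\circ H_N^{-1},
\]
and
\[
Eu:=E_0u+\sum_{N\geq1}(\widetilde\chi\circ H_N^{-1})(E_Nu-E_0u).
\]
Every term of the series vanishes on $D_0$, and $Eu=E_Nu=u$ on $D_N\setminus D_0$. So $Eu$ extends $u$.

The function $E_Nu-E_0u$ vanishes on $H_N(P^-)$. By \eqref{e:cut} and Proposition \ref{P:6.3}, for each $l\leq k$ the derivatives of order $l$ of the $N$-th term have $L^p$ norm at most
\[
C\big(\|\nabla^lu\|_{L^p(D_N)}+\|\nabla^lE_0u\|_{L^p(H_N(V))}\big).
\]
The terms have disjoint supports. So for $u\in W^{l,p}(D)$ with $p<\infty$, the series converges in $W^{l,p}(\R^2)$, and $\|Eu\|_{W^{l,p}(\R^2)}\lesssim\|u\|_{W^{l,p}(D)}$. For $p=\infty$ it converges in $W^{l,1}(\R^2)$ and its partial sums are bounded in $W^{l,\infty}(\R^2)$, which gives the same conclusion.

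(b). Let $\rho_*(z):=z^\perp$. Define $u_N:=t_N\,v_{N^2}[\rho_*]\circ H_N^{-1}$ on $D_N$, and $u_N:=0$ on the rest of $D$. This field is smooth because it vanishes on $D_0\cap D_N$. By Proposition \ref{P:6.4},
\[
\|e(u_N)\|_{L^p(D)}\lesssim2^{-N^2}t_N^{2/p}\quad\hbox{and}\quad\|u_N\|_{L^p(D)}\lesssim t_N^{1+2/p}.
\]
On the plate $H_N(P^+)$, whose area is $3t_N^2$, we have $\nabla u_N=\nabla\rho_*$ and $|u_N|\geq t_N$. Thus $\|\nabla u_N\|_{L^p(D)}\geq t_N^{2/p}$, and the first limit follows.

Now let $\rho\in\sR$. If $\sup_D|\rho|\leq t_N/2$, then $|u_N-\rho|\geq t_N/2$ on $H_N(P^+)$. Otherwise $\int_{D_0}|u_N-\rho|=\int_{D_0}|\rho|\gtrsim t_N$, by equivalence of norms on $\sR$. In both cases $\|u_N-\rho\|_{L^1(D)}\gtrsim t_N^3$. As $2^{-N^2}t_N^{-3}\to0$, the second limit follows.

For $n\geq3$, take the domain $D\times(0,1)^{n-2}$. Extend first in the last $n-2$ variables, by reflections of order $k$ and cut-offs. Then apply $E$ in the first two variables. It commutes with derivatives in the other variables and is bounded on $W^{l,p}$ for every $l\leq k$, so (a) holds. For (b), use the fields $(u_N(x_1,x_2),0,\dots,0)$. On each slice parallel to the $(x_1,x_2)$-plane, the first two components of an element of $\sR$ form a planar infinitesimal rigid motion, so the estimates above apply slice by slice. \qed

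\begin{remark}
The planar domain $D$ also supports the scale-invariant Poincar\'e inequality
\[
\inf_{c\in\R}\int_{D\cap B(z,r)}|u-c|\leq Cr\int_{D\cap B(z,\lambda r)}|\nabla u|\qquad(z\in\R^2,\ r>0)
\]
for some $C,\lambda\geq1$. Hence adding this hypothesis does not restore Korn's inequality.

To see this, consider first $\Lambda_N$ in place of $D$. The inequality holds for the Lipschitz domain $\Lambda_0$, and for $\Sigma$ when $r\leq r_0$, with some $r_0<h/2$. When $r>r_0$ and $\lambda$ is large, it follows for every $\Lambda_N$ from Proposition \ref{P:6.3} with $l=p=1$. A ball of radius at most $r_0$ either misses all the sets $T_j(Q)$, and then meets $\Lambda_N$ only in $\Sigma$, or lies in some $T_j(U)$. Induction therefore gives constants independent of $N$.

Returning to $D$, suppose that $B(z,r)$ meets some $D_N\setminus D_0$ with $t_N>2r$. Then $D\cap B(z,r)\subset D_N$, and the previous paragraph applies. Otherwise, every $D_N$ for which $D_N\setminus D_0$ meets the ball lies in $B(z,10r)$. We then combine the Poincar\'e inequalities on these sets $D_N$ with the one on the convex set $D_0\cap B(z,10r)$, which contains their disjoint plates $H_N(P^-)$.
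\end{remark}

\end{document}
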